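\documentclass[a4paper,reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\normalfont(\alph*),itemsep=0pt}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Par}[Thm]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
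\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\AIC}{AIC}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\et}{{\operatorname{\acute et}}}
\newcommand{\op}{^{\operatorname{op}}}
\newcommand{\C}{\mathscr C}
\newcommand{\Qbar}{\overline{\mathbf Q}}
\newcommand{\cl}[1]{\overline{\{#1\}}}

\title{Hochster's theorem for the \'etale topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Hochster proved that every profinite poset is the spectrum of a ring. By work of Barwick, Glasman, and Haine, the \'etale topos of an affine scheme is encoded by a profinite category, and one may ask which profinite categories occur. We show that every projective tower of finite layered categories occurs. It follows that the topos of an arbitrary tower is a hyperconnected quotient of the \'etale topos of an affine scheme. In the countably based case, these results generalise the realisation theorems of Hochster, of Leptin, and of Lubotzky and van den Dries. As applications, we classify the finite Galois categories of affine schemes without real points, the countable Noetherian spaces that are \'etale topoi of affine schemes, and the countable Noetherian spectra of absolutely integrally closed rings.
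\end{abstract}

\section*{Introduction}

\subsection*{Background}
The Zariski topology of affine schemes is subject to no constraints other than the evident ones \cite[Thm.~6 and Prop.~10]{Hochster}:

\begin{thm*}[Hochster]
A topological space is the spectrum of a ring if and only if it is spectral, if and only if it is a cofiltered limit of finite posets.
\end{thm*}

The second equivalence has a counterpart for the \'etale topology. Call a category \emph{layered} if all its endomorphisms are invertible. Barwick, Glasman, and Haine identify spectral $\infty$-topoi with profinite layered $\infty$-categories \cite[Thm.~9.3.1]{BGH}. Under this duality, the \'etale topos of a qcqs scheme $S$ corresponds to its \emph{Galois category} $\Gal(S)$, the category of geometric points and specialisations \cite[Thm.~12.1.6]{BGH}.

This leaves open the counterpart of the first equivalence: \emph{which profinite layered categories are Galois categories of affine schemes?} With one object, this is the problem of recognising absolute Galois groups, so one cannot expect an answer as simple as Hochster's. There are nevertheless two general realisation theorems for groups \cite{Leptin,LvdD}:

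\begin{thm*}[Leptin; Lubotzky--van den Dries]
Every profinite group is a quotient of an absolute Galois group. Every projective profinite group is an absolute Galois group.
\end{thm*}

At the opposite extreme, $\Gal(S)$ is a poset when all local rings of $S$ are strictly Henselian. Such schemes were studied by Artin \cite{Artin} and Schr\"oer \cite{Schroer}, the main examples being spectra of absolutely integrally closed rings. Their topology is not arbitrary: Artin showed that in an absolutely integrally closed ring, the sum of two prime ideals is prime or the unit ideal. To our knowledge, the spaces that occur have not been determined, even in the finite case.

\subsection*{Main results}
We extend the two theorems on groups to categories, and we solve the realisation problem in several cases where the Galois groups play no role.

A \emph{tower} is an inverse sequence $\C=(C_0\leftarrow C_1\leftarrow\cdots)$ of finite layered categories. It defines a coherent topos $\Sh(\C)$, whose coherent objects are the functors $C_m\to\Fin$ for varying $m$. A tower is \emph{projective} if all of its finite embedding problems can be solved; see Definition~\ref{Def projective}. For towers of groups, this is the usual notion.

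\begin{thm}[Theorem~\ref{Thm projective}]\label{thm 1}
Let $\C$ be a projective tower. Then there is a countable $\Qbar$-algebra $A$ such that
\[
\Sh\big((\Spec A)_\et\big)\simeq\Sh(\C).
\]
\end{thm}

There are enough projective towers to cover all others. Recall that a geometric morphism is \emph{hyperconnected} if its inverse image functor is fully faithful, with essential image closed under subobjects.

\begin{thm}[Theorem~\ref{Thm quotient}]\label{thm 2}
Let $\C$ be any tower. Then there are an affine scheme $S$ and a hyperconnected geometric morphism $\Sh(S_\et)\to\Sh(\C)$.
\end{thm}

A hyperconnected morphism does not change the underlying space. Thus for a tower of posets this is Hochster's theorem, and for a tower of groups it is Leptin's.

The classification results are stated in terms of a forbidden configuration. A \emph{crown} in a poset is a family of elements $x_i,y_i$ indexed by $\mathbf Z/n$ for some $n\geq2$, such that
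\[
x_i\leq y_j\quad\Longleftrightarrow\quad j\in\{i,i+1\}.
\]
For $n=2$, we require in addition that there is no $z$ with $x_0,x_1\leq z\leq y_0,y_1$. A poset without crowns is \emph{crown-free}. Spaces are ordered by setting $x\leq y$ if $x\in\cl y$.

\begin{thm}[Theorem~\ref{Thm finite}]\label{thm 3}
A finite layered category $C$ is the Galois category of an affine scheme with no formally real residue field if and only if all automorphisms in $C$ are identities, all morphisms are monomorphisms, and all slice posets $C_{/y}$ are crown-free.
\end{thm}

\begin{thm}[Theorem~\ref{Thm noetherian}]\label{thm 4}
Let $X$ be a countable Noetherian spectral space.
\begin{enumerate}
\item The topos $\Sh(X)$ is the \'etale topos of an affine scheme if and only if the closure of every point of $X$ is crown-free.
\item The space $X$ is the spectrum of an absolutely integrally closed ring if and only if it is crown-free.
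\end{enumerate}
\end{thm}

Artin's theorem on sums of primes excludes the crowns with $n=2$. The theorem says that the longer crowns are excluded as well, and that there is no other obstruction. For spaces that are not Noetherian, crowns have to be replaced by covering spaces.

\begin{thm}[Theorem~\ref{Thm irreducible}]\label{thm 5}
Let $X$ be an irreducible second countable spectral space. Then $X$ is the spectrum of an absolutely integrally closed domain in which all quasi-compact opens are principal if and only if, for all quasi-compact opens $U,V\subseteq X$, every torsor under a finite group on $U\setminus V$ is trivial.
\end{thm}

We do not characterise all Galois categories, as this would include a characterisation of absolute Galois groups. Our construction takes countably many steps and uses resolution of singularities, so it produces only countable rings of characteristic $0$. In Theorems~\ref{thm 3}--\ref{thm 5}, the necessity of the conditions holds for rings of any cardinality and characteristic.

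\subsection*{Relation to earlier work}
Besides the theorems quoted above, the closest result we know of is that of Haran, Jarden, and Pop \cite{HJP}. They realise a profinite group that is projective relative to a continuous family of subgroups as the absolute Galois group of a field with a family of valuations. In our setting there may be many residue fields, connected by arbitrarily long chains of specialisations, and the spectrum is prescribed too.

Several ingredients of the proofs are classical. Removing unwanted primes by adjoining fractions $f^n/g$ is Hochster's method \cite{Hochster}. Letting a group permute variables and then using projectivity to split a Galois group is the method of \cite{Leptin,LvdD}. The obstruction from crowns extends the argument with quadratic equations that proves Artin's theorem on sums of primes (see \cite{HochsterHuneke}). The obstruction from covering spaces is essentially due to Gabber \cite{Gabber}. The difficulty is to combine the first two methods: fractions must be adjoined without destroying normality, which is what makes Galois groups act transitively on the lifts of a point.

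\subsection*{Outline of the proofs}
The category $\Gal(\Spec A)$ is opposite to the category of absolutely integrally closed domains that are integral over $A$. To prove Theorem~\ref{thm 1}, we construct these domains first and recover $A$ from them. They are approximated by contravariant functors $R$ from the categories $C_m$ to finitely generated normal domains, which we enlarge in three ways.

First, we adjoin variables until the varieties $\Spec R_x$ glue to an affine scheme whose strata are indexed by the objects of $C_m$. Second, we pass to finite covers. The possible lifts of the transition maps form a finite embedding problem, and projectivity lets us choose them compatibly. Third, we adjoin a fraction $f^n/g$ and normalise. The transition maps survive this step because, for large $n$, the normalisation has exactly one point with $f^n/g=0$ above each zero of $f$ (Lemma~\ref{Lem fraction}). In the limit, the three operations give an equivalence on categories of points, and hence on topoi by conceptual completeness.

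For Theorems~\ref{thm 3}--\ref{thm 5}, we check that the stated conditions are necessary and that they imply projectivity.

\subsection*{Structure of the paper}
In \S\ref{Sec prelim} we introduce projective towers and describe the Galois category of an affine scheme. The three operations are constructed in \S\ref{Sec diagrams}. Theorems~\ref{thm 1} and~\ref{thm 2} are proved in \S\ref{Sec realisation}, and Theorems~\ref{thm 3}--\ref{thm 5} in \S\ref{Sec classification}.

\subsection*{Notational conventions}
All topoi are $1$-topoi. A point of a topos is identified with its fibre functor, and morphisms of points are natural transformations of fibre functors. We write $\Gal(S)$ for the category of points of $\Sh(S_\et)$. To say that a finite layered category $C$ is the Galois category of $S$ means that $\Sh(S_\et)\simeq\Fun(C,\Set)$.

Finite layered categories are replaced by their skeleta without comment. Their objects are then partially ordered by setting $x\leq y$ if there is a morphism $x\to y$. A ring is \emph{absolutely integrally closed} if every monic polynomial over it is a product of monic linear factors. This property passes to quotients and localisations. For a domain, it means being normal with algebraically closed fraction field. We set $k=\Qbar$.

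\section{Preliminaries}\label{Sec prelim}

\subsection{Towers of finite categories}

\begin{Par}\label{Par points}
Let $C$ be a finite layered category. The topos $\Fun(C,\Set)$ is coherent, with pretopos of coherent objects $\Fun(C,\Fin)$. Its category of points is $C$, because a flat functor on a finite category is a retract of a representable one and $C$ has no nontrivial idempotents.

For a tower $\C=(C_m)$, let $\Sh(\C)$ be the coherent topos associated with the pretopos $\colim_m\Fun(C_m,\Fin)$. It does not change when we pass to a subsequence. Its category of points is the $2$-limit of the $C_m$. Since $\lim^1$ of a sequence of finite groups is trivial, this is equivalent to the strict limit
\[
\lvert\C\rvert=\lim_m C_m .
\]
The objects of $\lvert\C\rvert$ form a profinite set.

If the $C_m$ are posets, then $\Sh(\C)$ is the topos of sheaves on the spectral space $\lim_m C_m$. Every second countable spectral space arises in this way, by writing its lattice of quasi-compact opens as an increasing union of finite sublattices.
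\end{Par}

We will compare topoi by means of the following result \cite[Thm.~7.1.8]{MakkaiReyes}.

\begin{Thm}[Makkai--Reyes]\label{Thm MR}
Let $\sigma$ be a geometric morphism between coherent topoi such that $\sigma^*$ preserves coherent objects. If $\sigma$ induces an equivalence on categories of points, then it is an equivalence.
\end{Thm}

\begin{Def}\label{Def projective}
An \emph{extension} is a functor $B\to C$ between finite layered categories that is full and bijective on objects, such that for all objects $x,y$, the group
\[
N_y=\ker\big(\Aut_B(y)\to\Aut_C(y)\big)
\]
acts transitively on each fibre of $\Hom_B(x,y)\to\Hom_C(x,y)$. A tower $\C$ is \emph{projective} if for every $m$ and every extension $B\to C_m$, there is $j\geq m$ such that $C_j\to C_m$ factors through $B\to C_m$.
\end{Def}

\begin{Rmk}\label{Rmk extensions}
Extensions are stable under composition, and under strict base change along any functor of finite layered categories. An extension of a finite group is just a surjection from another finite group.
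\end{Rmk}

\subsection{The Galois category in terms of absolute integral closures}

\begin{Par}\label{Par pi0}
Let $A$ be a ring, and let $U$ be an affine \'etale $A$-scheme. Suppose $R$ is an $A$-algebra that is a normal domain, with fraction field $K$, and that $U_K$ is a disjoint union of copies of $\Spec K$. Then $U_R$ is normal and has finitely many irreducible components, all of which dominate $\Spec R$. Hence $\pi_0(U_R)=U(K)$.

Write $\AIC(A)$ for the category of integral $A$-algebras that are absolutely integrally closed domains. Its isomorphism classes correspond to the primes of $A$, via $R\mapsto\ker(A\to R)$. For $R\in\AIC(A)$, the functor $F_R(U)=\pi_0(U_R)$ is the fibre functor at the geometric point $\Spec\Frac R$. It depends contravariantly on $R$.
\end{Par}

The next two statements are standard; compare \cite[\S12]{BGH}.

\begin{Lemma}\label{Lem Gal}
The functor $\AIC(A)\op\to\Gal(\Spec A)$ given by $R\mapsto F_R$ is an equivalence.
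\end{Lemma}

\begin{proof}
Every point of the \'etale topos comes from a geometric point \cite[Exp.~VIII, Thm.~7.9]{SGA4}, so the functor is essentially surjective. Let $R,R'\in\AIC(A)$, set $K=\Frac R$, and let $A^{\rm sh}$ be the strict Henselisation of $A$ at $\Spec K$. The functor $F_R$ is pro-represented by the affine \'etale neighbourhoods $V$ of this point, so
\[
\Hom(F_R,F_{R'})=\lim_V\pi_0(V_{R'})=\pi_0\big(\Spec A^{\rm sh}\otimes_AR'\big).
\]
The ring $A^{\rm sh}\otimes_AR'$ is integral over the Henselian local ring $A^{\rm sh}$, so it has the same idempotents as its closed fibre \cite[Tag~09XI]{Stacks}. That fibre is zero-dimensional, and its points are the $A$-algebra maps $\theta\colon R'\to K$. Each of these lands in $R$ by integrality. The natural transformation induced by $\theta$ sends $v\in V(K)$ to the component containing $(v,\theta)\in V_{R'}(K)$, so it corresponds to the point $\theta$ of the closed fibre. This proves full faithfulness.
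\end{proof}

\begin{Cor}\label{Cor slices}
Every morphism in $\Gal(\Spec A)$ is a monomorphism, and the slice category over $F_R$ is equivalent to the poset $\Spec R$.
\end{Cor}

\begin{proof}
Every map in $\AIC(A)$ is surjective, since its target is a domain integral over its absolutely integrally closed image. Conversely, every quotient of $R$ by a prime is in $\AIC(A)$.
\end{proof}

\section{Diagrams of normal domains}\label{Sec diagrams}
Throughout this section, $C$ is a finite layered category.

A \emph{diagram} on $C$ is a functor $R$ from $C\op$ to finitely generated normal $k$-domains. We write $\varphi^*\colon R_y\to R_x$ for the map induced by $\varphi\colon x\to y$, and $\Gamma(R)$ for the limit of $R$. An \emph{enlargement} of $R$ is a map of diagrams $R\to R'$ that is injective at every object. The \emph{zero set} of $f\in\Gamma(R)$ is
\[
Z(f)=\{x\in C : f_x=0\text{ in }R_x\}.
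\]
Zero sets are unchanged by enlargement and are compatible with pulling back diagrams along functors.

\subsection{Glueing}

\begin{Def}\label{Def glued}
Let $R$ be a diagram and $y\in C$. Let $M_y$ be the limit of the rings $R_x$ over the category of non-invertible morphisms $x\to y$; this is the zero ring if $y$ is minimal. Set $I_y=\ker(R_y\to M_y)$. We say that $R$ is \emph{glued} if the following hold for all $y$:
\begin{enumerate}[label=\normalfont(\roman*)]
\item the map $R_y\to M_y$ is surjective;
\item the ideal $I_y$ is nonzero;
\item the group $\Aut(y)$ acts faithfully on $R_y$.
\end{enumerate}
If $\Omega$ is an algebraically closed field containing $k$, a $k$-algebra map $a\colon R_y\to\Omega$ is \emph{interior} if $a(I_y)\neq0$.
\end{Def}

Under condition (i), the scheme $\Spec\Gamma(R)$ is built by a sequence of pinchings as in \cite{Ferrand}. We only need the following consequences.

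\begin{Lemma}\label{Lem glueing}
Let $R$ be a diagram satisfying {\normalfont(i)}, and let $\Omega\supseteq k$ be algebraically closed.
\begin{enumerate}
\item The $k$-algebra $\Gamma(R)$ is finitely generated, and each $R_x$ is finite over it.
\item Every $k$-algebra map $\Gamma(R)\to\Omega$ is the restriction of an interior map $a\colon R_x\to\Omega$. The object $x$ is unique, and $a$ is unique up to $\Aut(x)$.
\item Every $k$-algebra map $R_y\to\Omega$ has the form $a\circ\varphi^*$ with $\varphi\colon x\to y$ and $a\colon R_x\to\Omega$ interior. If $(\varphi',a')$ is another such pair, there is $\sigma\in\Aut(x)$ with $\varphi'=\varphi\sigma$ and $a=a'\circ\sigma^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (a) and (b) by induction on the number of objects, the empty case being trivial. Let $y$ be maximal, set $G=\Aut(y)$ and $\Gamma=\Gamma(R)$, and let $\Gamma'$ be the limit of $R$ over the remaining objects. Then
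\[
\Gamma=\Gamma'\times_{M_y^G}R_y^G .
\]
Since we are in characteristic $0$, the map $R_y^G\to M_y^G$ is surjective. Hence $\Gamma\to\Gamma'$ is surjective with kernel $J=I_y^G$.

The ring $M_y$ embeds in a finite product of rings $R_x$ with $x\neq y$. By induction, $M_y$ and $M_y^G$ are therefore finite $\Gamma'$-modules. The $\Gamma$-module $R_y^G$ is generated by $1$ together with lifts of generators of $M_y^G$, and $R_y$ is finite over $R_y^G$. Thus $\prod_xR_x$ is finite over its subring $\Gamma$, which is finitely generated by the Artin--Tate lemma. This proves (a).

Every $h\in I_y$ is a root of $\prod_{\sigma\in G}(T-\sigma^*h)$, whose lower coefficients are in $J$. So a map $R_y\to\Omega$ is interior if and only if it does not kill $J$. On the other hand, $J$ maps to zero in $R_x$ for $x\neq y$. Now let $\alpha\colon\Gamma\to\Omega$ be given. If $\alpha(J)=0$, then (b) follows from the induction hypothesis. Otherwise, choose $f\in J$ with $\alpha(f)\neq0$. Since $\Gamma[1/f]=R_y^G[1/f]$, the map $\alpha$ extends uniquely to $R_y^G$. It then extends to $R_y$ uniquely up to $G$, and the extensions are interior. This proves (b).

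For (c), apply (b) to the pullback of $R$ to the slice category $C_{/y}$. This diagram has limit $R_y$. It satisfies (i) and has the same interior maps as $R$, because the slice of $C_{/y}$ over $x\to y$ is $C_{/x}$.
\end{proof}

\begin{Prop}\label{Prop glue}
Every diagram has a glued enlargement.
\end{Prop}

\begin{proof}
We treat the objects in increasing order. Suppose the conditions hold at all $x<y$. By Lemma~\ref{Lem glueing}(a) for the full subcategory on these objects, $M_y$ is finite over a finitely generated $k$-algebra. So it is generated by a finite-dimensional $\Aut(y)$-stable subspace $V$. Let $W$ be the regular representation of $\Aut(y)$, and set
\[
R'_y=R_y\otimes_k\Sym(V\oplus W).
\]
Extend $R_y\to M_y$ to an equivariant map $R'_y\to M_y$ by the inclusion on $V$ and by zero on $W$. This defines the maps $R'_y\to R_x$ for $x<y$. For $y<z$, use the compositions $R_z\to R_y\subseteq R'_y$. The result is an enlargement that satisfies (i)--(iii) at $y$ and is unchanged at the objects already treated.
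\end{proof}

\subsection{Finite covers}

\begin{Prop}\label{Prop cover}
Let $R$ be a diagram on $C$, and for each $y$ let $L_y$ be a finite extension of $K_y=\Frac R_y$. Then there are an extension $p\colon B\to C$ and an enlargement $R'$ of the diagram $R\circ p$ such that $L_y$ embeds in $\Frac R'_y$ over $K_y$ for all $y$.
\end{Prop}

\begin{proof}
Fix algebraic closures $\overline K_y\supseteq L_y$. We choose finite extensions $K'_y\subseteq\overline K_y$ of $L_y$ in decreasing order of $y$, and let $R'_y$ be the normalisation of $R_y$ in $K'_y$. Suppose this has been done for all $y>x$. For each non-invertible $\varphi\colon x\to y$, the map $\varphi^*$ has a finite nonempty set of extensions $R'_y\to\overline K_x$. Choose $K'_x$ so that it contains the images of all of them and is Galois over the fixed field $K_x^{\Aut(x)}$. Then for every $\varphi\colon x\to y$, invertible or not, all extensions $R'_y\to\overline K_x$ of $\varphi^*$ land in $K'_x$, and hence in $R'_x$ by integrality.

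Let $B$ be the category with the same objects as $C$, and with
\[
\Hom_B(x,y)=\big\{(\varphi,\theta) : \varphi\in\Hom_C(x,y),\ \theta\colon R'_y\to R'_x\text{ extends }\varphi^*\big\}.
\]
It is finite and layered, the projection $p$ is full, and $R'$ is a diagram on $B$ enlarging $R\circ p$. The group $N_y$ consists of the automorphisms of $K'_y$ over $K_y$. Since $R_y$ is normal, it is the ring of invariants of $N_y$ in $R'_y$. Therefore $N_y$ acts transitively on the maps $R'_y\to\overline K_x$ extending a given map on $R_y$, so $p$ is an extension.
\end{proof}

\subsection{Division}
The following lemma is the geometric input of the construction.

\begin{Lemma}\label{Lem fraction}
Let $R$ be a finitely generated normal $k$-domain, and let $f,g\in R$ be nonzero. Set $w=f^n/g$, and let $R_n$ be the normalisation of $R[w]$. For all sufficiently large $n$, every $k$-algebra map $a\colon R\to\Omega$ to an algebraically closed field with $a(f)=0$ has a unique extension $R_n\to\Omega$ that kills $w$.
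\end{Lemma}

\begin{proof}
By \cite{Hironaka}, there is a proper birational map $Y\to\Spec R$ from a smooth variety such that the zero locus of $fg$ on $Y$ is a simple normal crossings divisor. Take $n$ large enough that $n\ord_E f>\ord_E g$ for each component $E$ of $V(f)\subseteq Y$. Let $Y_n$ be the relative spectrum over $Y$ of the normalisation of $\mathscr O_Y[w]$. It is finite over $Y\times\mathbf A^1$, hence proper over $\Spec R[w]$. Being normal, it maps to $\Spec R_n$, and this map is proper and birational, so surjective.

Let $Z\subseteq Y_n$ be the reduced zero locus of $w$. We claim that $Z\to Y$ is a closed immersion with image $V(f)$. Locally on $Y$, there is an \'etale map $(t_1,\ldots,t_d)$ to $\mathbf A^d$ such that $w$ is a unit times a Laurent monomial $t^\mu$. Let $M\subseteq\mathbf Z^d$ be the saturation of the monoid $\mathbf N^d+\mathbf N\mu$. Since normalisation commutes with \'etale base change, $\mathscr O_{Y_n}$ is generated as an $\mathscr O_Y$-module by the $t^m$ for $m\in M$. If $m\in M\setminus\mathbf N^d$, then a positive multiple of $m$ lies in $\mu+M$, so $t^m$ vanishes on $Z$. Thus $\mathscr O_Y\to\mathscr O_Z$ is surjective. The image of $Z$ is contained in $V(f)$ because $f^n=gw$. It contains the generic point of each $E$, because $w$ is regular and vanishes there. This proves the claim.

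Since $R$ is normal, the geometric fibre $Y_a$ is nonempty and connected by Zariski's connectedness theorem. As $a(f)=0$, the claim shows that $Z_a\to Y_a$ is a homeomorphism. The ring $R_n/(w)$ is finite over $R[w]/(w)$, hence over $R$. So the fibre of $\Spec R_n/(w)$ over $a$ is a finite $\Omega$-scheme, and it receives a surjection from the nonempty connected scheme $Z_a$. It therefore has exactly one point.
\end{proof}

\begin{Prop}\label{Prop divide}
Let $R$ be a diagram, and let $f,g\in\Gamma(R)$ with $Z(g)\subseteq Z(f)$. Then there is an enlargement $R'$ such that $g$ divides a power of $f$ in $\Gamma(R')$.
\end{Prop}

\begin{proof}
If $f_y\neq0$, then $g_y\neq0$. Choose $n\geq1$ such that Lemma~\ref{Lem fraction} applies to $(R_y,f_y,g_y)$ for all such $y$. For these $y$, set $w_y=f_y^n/g_y$ and let $R'_y$ be the normalisation of $R_y[w_y]$. If $f_y=0$, set $w_y=0$ and $R'_y=R_y$.

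We claim that for every $\varphi\colon x\to y$, the map $\varphi^*$ has a unique extension $R'_y\to R'_x$ taking $w_y$ to $w_x$. If $f_y=0$, then $f_x=0$ and there is nothing to prove. If $f_x\neq0$, the only candidate is the composition
\[
R'_y\subseteq R_y[1/g_y]\to R_x[1/g_x].
\]
Its image is integral over $R_x[w_x]$, so it lies in $R'_x$. Finally, suppose $f_y\neq0$ and $f_x=0$. By Lemma~\ref{Lem fraction}, there is a unique extension of $\varphi^*$ killing $w_y$ with values in an algebraic closure of $\Frac R_x$. By uniqueness it is Galois invariant, so it lands in $\Frac R_x$. Its image is integral over the normal ring $R_x$, so it lands in $R_x$. This proves the claim.

By uniqueness, the extensions are compatible with composition. Thus $R'$ is a diagram, and $w=(w_y)$ is an element of $\Gamma(R')$ with $gw=f^n$.
\end{proof}

\section{Realisation theorems}\label{Sec realisation}

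\subsection{Projective towers}
In this subsection, $\C$ is a projective tower.

\begin{Prop}\label{Prop sequence}
After replacing $\C$ by a subsequence, there are glued diagrams $R^m$ on $C_m$, each enlarging the pullback of the previous one, with the following properties.
\begin{enumerate}
\item Let $y\in C_m$, and let $P$ be a monic polynomial over $\Frac R^m_y$. For large $j$, it splits over $\Frac R^j_{y'}$ for all $y'\in C_j$ above $y$.
\item Let $f,g\in\Gamma(R^m)$ with $Z(g)\subseteq Z(f)$. For large $j$, the element $g$ divides a power of $f$ in $\Gamma(R^j)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Start with a glued enlargement $R^0$ of the constant diagram $k$ on $C_0$. Since $k$ is countable, each $R^m$ gives rise to countably many requirements of types (a) and (b). Using a bijection $\mathbf N^2\cong\mathbf N$, we can arrange to treat one requirement at each step, in such a way that every requirement is treated at some step after it arises.

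Suppose $R^j$ has been constructed. For a requirement of type (b), the inclusion $Z(g)\subseteq Z(f)$ still holds on $C_j$, and we apply Proposition~\ref{Prop divide}. For a requirement of type (a), we apply Proposition~\ref{Prop cover}, taking for $L_{y'}$ a splitting field of $P$ when $y'$ lies above $y$, and the trivial extension otherwise. This gives a diagram on an extension $B\to C_j$. By projectivity, some $C_l\to C_j$ factors through $B$, and we pull the diagram back to $C_l$.

In either case, we then pull back to a later term of the tower and apply Proposition~\ref{Prop glue}. After renumbering, this defines $R^{j+1}$. A requirement that has been met remains so at all later steps.
\end{proof}

\begin{Par}\label{Par limit}
Fix diagrams as in Proposition~\ref{Prop sequence}. For $y=(y_m)\in\lvert\C\rvert$, set
\[
A=\colim_m\Gamma(R^m),\qquad R_y=\bigcup_mR^m_{y_m}.
\]
Then $A$ is a countable $k$-algebra and $R_y$ is a normal domain. The fraction field of $R_y$ is algebraically closed by Proposition~\ref{Prop sequence}(a), and $R_y$ is integral over $A$ by Lemma~\ref{Lem glueing}(a). We obtain a functor
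\[
R\colon\lvert\C\rvert\op\to\AIC(A).
\]
\end{Par}

\begin{Lemma}\label{Lem surjective}
The functor $R$ is essentially surjective, and every quasi-compact open of $\Spec A$ is principal.
\end{Lemma}

\begin{proof}
For $h\in A$, let $Z(h)$ be the set of objects $y$ of $\lvert\C\rvert$ such that $h$ maps to zero in $R_y$. It is the preimage of a zero set in some $C_m$, hence clopen. We make two observations.

First, if $Z(g)\subseteq Z(f)$, then $g$ divides a power of $f$. Indeed, by compactness the inclusion already holds in some $C_m$, so Proposition~\ref{Prop sequence}(b) applies.

Second, given $h_1,\ldots,h_r\in A$, there is a $k$-linear combination $g$ of them with $Z(g)=\bigcap_iZ(h_i)$. Indeed, suppose the $h_i$ come from $\Gamma(R^m)$. For each of the finitely many objects of $C_m$ at which they are not all zero, the coefficients of $g$ only have to avoid a proper linear subspace of $k^r$.

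Now let $\mathfrak q\subseteq A$ be prime. Let $h_1,\ldots,h_r\in\mathfrak q$ and $f\notin\mathfrak q$, and choose $g$ as above. Since $g\in\mathfrak q$, it divides no power of $f$, so $\bigcap_iZ(h_i)\not\subseteq Z(f)$. As $Z(ff')=Z(f)\cup Z(f')$, compactness gives an object $y$ that lies in $Z(h)$ exactly when $h\in\mathfrak q$. Thus every prime is the kernel of some $A\to R_y$, which is the first statement. The second observation then gives $D(h_1)\cup\cdots\cup D(h_r)=D(g)$.
\end{proof}

\begin{Lemma}\label{Lem fully faithful}
The functor $R$ is fully faithful.
\end{Lemma}

\begin{proof}
Let $\theta\colon R_y\to R_x$ be a map of $A$-algebras, and set $\Omega=\Frac R_x$. Fix $m$. Let $a\colon R^m_{x_m}\to\Omega$ be the inclusion, and let $b\colon R^m_{y_m}\to\Omega$ be the restriction of $\theta$. These agree on $\Gamma(R^m)$, and $a$ is interior by condition (ii) of Definition~\ref{Def glued}. We claim that there is a unique $\varphi_m\colon x_m\to y_m$ with $b=a\circ\varphi_m^*$.

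By Lemma~\ref{Lem glueing}(c), we can write $b=a'\circ\psi^*$ for some $\psi\colon x'\to y_m$ and some interior $a'$. Then $a'$ and $a$ agree on $\Gamma(R^m)$. By Lemma~\ref{Lem glueing}(b), we have $x'=x_m$ and $a'=a\circ\sigma^*$ for an automorphism $\sigma$, so we may take $\varphi_m=\psi\sigma$. By Lemma~\ref{Lem glueing}(c) again, any other solution is $\varphi_m\tau$ for an automorphism $\tau$ with $a=a\circ\tau^*$. Since $a$ is injective, condition (iii) forces $\tau=1$. This proves the claim.

By uniqueness, $\varphi_{m+1}$ maps to $\varphi_m$. Hence $(\varphi_m)$ is the unique morphism $x\to y$ inducing $\theta$.
\end{proof}

\begin{Thm}\label{Thm projective}
Let $\C$ be a projective tower. Then there is a countable $\Qbar$-algebra $A$ such that $\Sh((\Spec A)_\et)\simeq\Sh(\C)$ and every quasi-compact open of $\Spec A$ is principal.
\end{Thm}

\begin{proof}
Take $A$ as in \ref{Par limit} and set $S=\Spec A$. The statement on opens is in Lemma~\ref{Lem surjective}.

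An affine \'etale $S$-scheme $U$ descends to some $\Gamma(R^m)$. By Proposition~\ref{Prop sequence}(a), after increasing $m$ it splits over $\Frac R^m_y$ for every $y\in C_m$. Consider the functor
\[
C_m\to\Fin,\qquad y\mapsto\pi_0\big(U_{R^m_y}\big).
\]
By \ref{Par pi0}, its value at $y$ is $U(\Frac R^m_y)$. It follows that the natural maps on $\pi_0$ identify its pullback to $C_{m+1}$ with the analogous functor at level $m+1$. Morphisms of affine \'etale schemes also descend to a finite level. We thus get a functor from affine \'etale $S$-schemes to $\colim_m\Fun(C_m,\Fin)$.

By the description in terms of field-valued points, this functor preserves finite limits and finite jointly surjective families. It therefore defines a geometric morphism $\sigma\colon\Sh(\C)\to\Sh(S_\et)$. The functor $\sigma^*$ takes affine \'etale schemes to coherent objects, so it preserves all coherent objects. On points, $\sigma$ is the functor $y\mapsto F_{R_y}$. This is an equivalence by Lemmas~\ref{Lem Gal}, \ref{Lem surjective}, and~\ref{Lem fully faithful}, so $\sigma$ is an equivalence by Theorem~\ref{Thm MR}.
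\end{proof}

\subsection{Arbitrary towers}

\begin{Thm}\label{Thm quotient}
Let $\C$ be a tower. Then there are an affine scheme $S$, a tower $\C'$ with $\Sh(S_\et)\simeq\Sh(\C')$, and a compatible family of extensions $C'_m\to C_m$. In particular, there is a hyperconnected geometric morphism $\Sh(S_\et)\to\Sh(\C)$.
\end{Thm}

\begin{proof}
Set $C'_0=C_0$. Given $C'_m\to C_m$, choose an extension $B\to C'_l$ with $l\leq m$, and set
\[
C'_{m+1}=\big(B\times_{C'_l}C'_m\big)\times_{C_m}C_{m+1}.
\]
This is an extension of $C_{m+1}$ by Remark~\ref{Rmk extensions}, and $C'_{m+1}\to C'_l$ factors through $B$. Each $C'_l$ has countably many extensions up to isomorphism, so we can arrange that all of them are chosen at some step. Then $\C'$ is projective, and Theorem~\ref{Thm projective} provides $S$.

Since $C'_m\to C_m$ is full and bijective on objects, pullback along it induces a bijection on the subobjects of any functor $C_m\to\Fin$. Every subobject of a coherent object is a union of coherent subobjects, and the coherent objects generate. Hence the pullback $\Sh(\C)\to\Sh(\C')$ induces a bijection on the subobjects of every object. This is equivalent to hyperconnectedness \cite[Prop.~A4.6.6]{Johnstone}.
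\end{proof}

\section{Classification theorems}\label{Sec classification}

\subsection{Crowns}
We first show that crowns are an obstruction.

\begin{Prop}\label{Prop no crowns}
The spectrum of an absolutely integrally closed ring $R$ is crown-free.
\end{Prop}

\begin{proof}
Suppose $(x_i,y_i)_{i\in\mathbf Z/n}$ is a crown. The $x_i$ are pairwise incomparable, so after localising we may assume that they are exactly the closed points of $\Spec R$. Let $I$ be the prime of $y_1$, and let $J$ be the intersection of the primes of the $y_j$ for $j\neq1$. Then $V(J)$ is connected and contains all $x_i$.

The closed points of $V(I+J)$ are $x_0$ and $x_1$. They have no common generisation $z$ in $V(I+J)$. Indeed, we would have $x_0,x_1\leq z\leq y_1,y_j$ for some $j\neq1$, which the definition of a crown excludes both for $n\geq3$ and for $n=2$. So $R/(I+J)$ is a product of two local rings. Let $a\in R$ lift the idempotent with $a(x_0)=0$ and $a(x_1)=1$, and write
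\[
a^2-a=u+v,\qquad u\in I,\ v\in J.
\]
Choose $r\in R$ with $r^2-r=v$. Modulo $J$, the element $r$ is idempotent, so it equals $0$ or $1$. Modulo the prime $I$, we have $(r-a)(r-1+a)=0$, so $r$ equals $a$ or $1-a$. The first statement says that $r$ vanishes at both or neither of $x_0$ and $x_1$, and the second says that it vanishes at exactly one of them. This is a contradiction.
\end{proof}

In the other direction, the absence of crowns lets us solve embedding problems.

\begin{Def}
Let $D$ be a finite poset and $N$ a finite group. An \emph{$N$-system} on $D$ is a functor $\Phi$ from $D\op$ to nonempty transitive $N$-sets. A \emph{section} of $\Phi$ is an element of its limit.
\end{Def}

\begin{Lemma}\label{Lem section}
Every $N$-system on a finite crown-free poset $D$ has a section.
\end{Lemma}

\begin{proof}
We use induction on $\lvert D\rvert$. Let $x\in D$ be minimal, and set $D'=D\setminus\{x\}$ and $U=\{z:z>x\}$. Then $D'$ is crown-free. We claim that distinct connected components of $U$ lie in distinct connected components of $D'$.

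Otherwise, let $p_0,\ldots,p_l$ be a shortest path in the comparability graph of $D'$ between two distinct components of $U$. Then $l\geq2$, the inner vertices are not in $U$, and only consecutive vertices are comparable. Since $U$ is upward closed, the path has the form
\[
p_0>p_1<p_2>\cdots>p_{l-1}<p_l .
\]
If $l=2$, there is no $z$ with $x,p_1\leq z\leq p_0,p_2$, for it would lie in $U$ and connect $p_0$ to $p_2$. So in all cases, the path together with $x$ is a crown. This proves the claim.

By induction, there is a section $e$ over $D'$. For $z\in U$, the image of $e(z)$ in $\Phi(x)$ depends only on the component of $U$ containing $z$. We may translate $e$ by a separate element of $N$ on each component of $D'$. By the claim and transitivity, we can do this so that all the images in $\Phi(x)$ agree. Then $e$ extends to $D$.
\end{proof}

\begin{Cor}\label{Cor split}
Let $C$ be a finite layered category in which all automorphisms are identities, all morphisms are monomorphisms, and all slice posets are crown-free. Then every extension $B\to C$ has a section. In particular, every tower of such categories is projective.
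\end{Cor}

\begin{proof}
Let $y$ be a maximal object. By induction, there is a section $s$ over the full subcategory on the other objects. Let $D\subseteq C_{/y}$ be the poset of non-identity morphisms to $y$. It is downward closed, hence crown-free. For $\varphi\in D$, let $\Phi(\varphi)$ be the set of lifts of $\varphi$ to $B$. If $\varphi'=\varphi\psi$, then $\psi$ is unique, and precomposition with $s(\psi)$ gives a map $\Phi(\varphi)\to\Phi(\varphi')$. This makes $\Phi$ an $N_y$-system. It has a section by Lemma~\ref{Lem section}, and such a section extends $s$ to $C$.
\end{proof}

\subsection{Finite categories and Noetherian spaces}

\begin{Thm}\label{Thm finite}
For a finite layered category $C$, the following are equivalent:
\begin{enumerate}
\item $C$ is the Galois category of an affine scheme over $\Qbar$.
\item $C$ is the Galois category of an affine scheme with no formally real residue field.
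\item All automorphisms in $C$ are identities, all morphisms are monomorphisms, and all slice posets $C_{/y}$ are crown-free.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (a) implies (b). Assume (b). The automorphism groups in $C$ are the absolute Galois groups of the residue fields. They are finite, hence trivial by the Artin--Schreier theorem. The rest of (c) follows from Corollary~\ref{Cor slices} and Proposition~\ref{Prop no crowns}. If (c) holds, the constant tower $C$ is projective by Corollary~\ref{Cor split}, and Theorem~\ref{Thm projective} gives (a).
\end{proof}

\begin{Ex}
The free category on a finite acyclic quiver is a Galois category, since its slices are trees. So is the poset of subsets of a set with two elements. The poset of subsets of a set with three elements is not.
\end{Ex}

\begin{Lemma}\label{Lem aic}
Let $X$ be a spectral space with $\Sh(X)\simeq\Sh((\Spec A)_\et)$. Then $X\cong\Spec A$, and $\Gal(\Spec A)$ is equivalent to the poset $X$. If $X$ is irreducible and $R\in\AIC(A)$ corresponds to its generic point, then $\Spec R\to\Spec A$ is a homeomorphism.
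\end{Lemma}

\begin{proof}
The first two statements follow by comparing subterminal objects and points, respectively. In the irreducible case, $F_R$ is a final object of $\Gal(\Spec A)$. So $\Spec R\to\Spec A$ is bijective by Corollary~\ref{Cor slices}, and it is closed because it is integral.
\end{proof}

\begin{Thm}\label{Thm noetherian}
Let $X$ be a countable Noetherian spectral space.
\begin{enumerate}
\item The topos $\Sh(X)$ is the \'etale topos of an affine scheme if and only if $\cl y$ is crown-free for all $y\in X$.
\item The space $X$ is the spectrum of an absolutely integrally closed ring if and only if it is crown-free.
\end{enumerate}
\end{Thm}

\begin{proof}
Necessity follows from Proposition~\ref{Prop no crowns}, combined in (a) with Lemma~\ref{Lem aic} and Corollary~\ref{Cor slices}.

For sufficiency in (a), call $P\subseteq X$ \emph{stable} if it contains the generic points of $\cl p\cap\cl q$ for all $p,q\in P$. Every finite set $\Sigma$ is contained in a finite stable subset of $\overline\Sigma$, by Noetherian induction on $\overline\Sigma$. Indeed, let $\eta\in\Sigma$ be maximal and let $Z$ be the closure of $\Sigma\setminus\{\eta\}$. By induction, there is a finite stable $P'\subseteq Z$ containing $\Sigma\setminus\{\eta\}$ and the generic points $c$ of $\cl\eta\cap Z$. For $q\in P'$, the set $\cl\eta\cap\cl q$ is the union of the $\cl c\cap\cl q$, so $P'\cup\{\eta\}$ is stable.

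Thus $X$ is the union of an increasing sequence of finite stable sets $P_m$, each containing the generic points of $X$. By stability, every $x\in X$ has a least upper bound $\rho_m(x)$ among the elements of $P_m$. The resulting retractions $\rho_m\colon X\to P_m$ are compatible, and the preimage of the closure of $p$ in $P_m$ is its closure in $X$. So the lattice of closed subsets of $X$ is the union of those of the $P_m$, which means that $X=\lim_mP_m$.

A crown in a slice $(P_m)_{/y}$ is also a crown in $\cl y$. This needs checking only for $n=2$, and if $x_0,x_1\leq z\leq y_0,y_1$ in $X$, then the same inequalities hold for $\rho_m(z)$. Hence the slices of the $P_m$ are crown-free. The tower $(P_m)$ is projective by Corollary~\ref{Cor split}, and (a) follows from Theorem~\ref{Thm projective}.

For sufficiency in (b), let $X'$ be obtained from $X$ by adding a new open generic point. Then $X'$ is crown-free. By (a) and Lemma~\ref{Lem aic}, it is the spectrum of an absolutely integrally closed domain. Its closed subset $X$ is the spectrum of a quotient of that domain.
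\end{proof}

\begin{Rmk}
Let $P$ be a finite poset with a greatest element. It has no crown with $n=2$ if and only if adding a new least element gives a lattice. By a theorem of Ajtai and of Kelly and Rival \cite{Ajtai,KellyRival}, a finite lattice is crown-free if and only if it is \emph{dismantlable}, meaning that its elements can be removed one at a time, leaving a sublattice at each step. So the finite spectra of absolutely integrally closed domains are exactly the nontrivial dismantlable lattices with their least element removed.
\end{Rmk}

\subsection{Irreducible spectral spaces}
For spaces that are not Noetherian, the following lemma replaces Lemma~\ref{Lem section}. We call a function on a spectral space \emph{constructible} if it is locally constant for the constructible topology.

\begin{Lemma}\label{Lem continuous section}
Let $N$ be a finite group, and let $W$ be a spectral space such that all $N$-torsors on its quasi-compact opens are trivial. Let $\rho\colon W\to D$ be a spectral map to a finite poset, and let $\Phi$ be an $N$-system on $D$. Then there is a constructible function $x\mapsto e(x)\in\Phi(\rho(x))$ such that $e(z)$ maps to $e(x)$ whenever $x\leq z$ in $W$.
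\end{Lemma}

\begin{proof}
We use induction on $\lvert D\rvert$. Let $q\in D$ be minimal. Then $W$ is covered by the quasi-compact opens $W'=\rho^{-1}(D\setminus\{q\})$ and $V=\rho^{-1}(D_{\geq q})$. By induction, there is a solution $e$ on $W'$.

For $z\in V\cap W'$, let $\bar e(z)$ be the image of $e(z)$ in $\Phi(q)$. The function $\bar e$ is constructible and constant along specialisations, hence locally constant. Fix $e_0\in\Phi(q)$, and write $\bar e=c\cdot e_0$ for a locally constant $c\colon V\cap W'\to N$. The $N$-torsor on $W$ with transition function $c$ is trivial. So there are locally constant functions $a\colon W'\to N$ and $b\colon V\to N$ with $ac=b$ on $V\cap W'$. The function given by $a\cdot e$ on $W'$ and by $b\cdot e_0$ on $\rho^{-1}(q)$ is a solution on $W$.
\end{proof}

\begin{Prop}\label{Prop projective space}
Let $X=\lim_mP_m$ be the limit of a tower of finite posets. Suppose that for all quasi-compact opens $U,V\subseteq X$, all torsors under finite groups on $U\setminus V$ are trivial. Then the tower is projective.
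\end{Prop}

\begin{proof}
Let $B\to P_m$ be an extension, and let $\pi\colon X\to P_m$ be the projection. For a downward closed $Q\subseteq P_m$, consider functors $s$ from the poset $\pi^{-1}(Q)$ to $B$ that lift $\pi$. Call such a lift \emph{continuous} if $s(x\leq y)$ is locally constant on the profinite set of pairs $x\leq y$. The sets of chains of a given length in $X$ are the limits of those in the $P_j$. By compactness, a continuous lift therefore comes from a lift on the preimage of $Q$ in some $P_j$. So it suffices to construct a continuous lift for $Q=P_m$, which we do by induction on $Q$.

Let $p\in Q$ be maximal, and let $s$ be a continuous lift over $Q\setminus\{p\}$. Let $W\subseteq X$ be the preimage of $\{q:q<p\}$, which is closed and constructible. Precomposition with $s$ makes $x\mapsto\Hom_B(\pi(x),p)$ a contravariant functor on $W$. By continuity, it is pulled back from an $N_p$-system on a finite poset. The quasi-compact opens of $W$ have the form $U\setminus V$, so Lemma~\ref{Lem continuous section} gives a constructible section $e$. For $x\leq y$ with $\pi(y)=p$, define $s(x\leq y)$ to be $e(x)$ if $x\in W$, and the identity otherwise. This is a continuous lift over $Q$.
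\end{proof}

\begin{Thm}\label{Thm irreducible}
For an irreducible second countable spectral space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is the spectrum of an absolutely integrally closed domain in which all quasi-compact opens are principal.
\item $\Sh(X)$ is the \'etale topos of an affine scheme in which all quasi-compact opens are affine.
\item For all quasi-compact opens $U,V\subseteq X$, every torsor under a finite group on $U\setminus V$ is trivial.
\end{enumerate}
\end{Thm}

\begin{proof}
The local rings of an absolutely integrally closed domain are strictly Henselian, so its \'etale and Zariski topoi agree \cite[Cor.~2.5 and Prop.~2.6]{Schroer}. Thus (a) implies (b).

Assume (b), and identify $X$ with the underlying space of the scheme. Then $U\setminus V$ underlies a closed subscheme $Z$ of the affine scheme $U$. A torsor on the space $U\setminus V$ defines a finite \'etale torsor $T\to Z$. Finite \'etale covers of $Z$ are equivalent to those of the Henselisation of $U$ along $Z$ \cite[Tag~09ZS]{Stacks}. Hence $T$ is pulled back from a torsor on $U'$ for some factorisation $Z\to U'\to U$ with $U'\to U$ \'etale. By (b), we have $\Sh(U'_\et)\simeq\Sh(E)$ for a local homeomorphism $E\to X$. The space $E$ is locally irreducible, hence a disjoint union of irreducible spaces, so all locally constant sheaves on its components are constant. Thus $T$ is trivial, which proves (c).

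Finally, assume (c), and write $X$ as the limit of a tower of finite posets. This tower is projective by Proposition~\ref{Prop projective space}. Let $A$ be the ring given by Theorem~\ref{Thm projective}, and let $R$ be as in Lemma~\ref{Lem aic}. Then $\Spec R\cong\Spec A\cong X$, and all quasi-compact opens of $\Spec R$ are principal because this holds for $\Spec A$.
\end{proof}

\begin{thebibliography}{HJP07}\footnotesize

\bibitem[Ajt73]{Ajtai}
M.~Ajtai, \emph{On a class of finite lattices}. Period. Math. Hungar. \textbf{4} (1973), 217--220.

\bibitem[Art71]{Artin}
M.~Artin, \emph{On the joins of Hensel rings}. Adv. Math. \textbf{7} (1971), 282--296.

\bibitem[BGH18]{BGH}
C.~Barwick, S.~Glasman, and P.~J. Haine, \emph{Exodromy}. Preprint, 2018 (version of August 2020). arXiv:1807.03281.

\bibitem[Fer03]{Ferrand}
D.~Ferrand, \emph{Conducteur, descente et pincement}. Bull. Soc. Math. France \textbf{131} (2003), 553--585.

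\bibitem[Gab94]{Gabber}
O.~Gabber, \emph{Affine analog of the proper base change theorem}. Israel J. Math. \textbf{87} (1994), 325--335.

\bibitem[HJP07]{HJP}
D.~Haran, M.~Jarden, and F.~Pop, \emph{Projective group structures as absolute Galois structures with block approximation}. Mem. Amer. Math. Soc. \textbf{189} (2007), no.~884.

\bibitem[Hir64]{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}. Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[Hoc69]{Hochster}
M.~Hochster, \emph{Prime ideal structure in commutative rings}. Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem[HH92]{HochsterHuneke}
M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}. Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem[Joh02]{Johnstone}
P.~T. Johnstone, \emph{Sketches of an elephant: a topos theory compendium}. Oxford University Press, 2002.

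\bibitem[KR74]{KellyRival}
D.~Kelly and I.~Rival, \emph{Crowns, fences, and dismantlable lattices}. Canad. J. Math. \textbf{26} (1974), 1257--1271.

\bibitem[Lep55]{Leptin}
H.~Leptin, \emph{Ein Darstellungssatz f\"ur kompakte, total unzusammenh\"angende Gruppen}. Arch. Math. \textbf{6} (1955), 371--373.

\bibitem[LvdD81]{LvdD}
A.~Lubotzky and L.~van den Dries, \emph{Subgroups of free profinite groups and large subfields of $\tilde{\mathbf Q}$}. Israel J. Math. \textbf{39} (1981), 25--45.

\bibitem[MR77]{MakkaiReyes}
M.~Makkai and G.~E. Reyes, \emph{First order categorical logic}. Lecture Notes in Mathematics \textbf{611}, Springer, 1977.

\bibitem[Sch17]{Schroer}
S.~Schr\"oer, \emph{Geometry on totally separably closed schemes}. Algebra Number Theory \textbf{11} (2017), 537--582.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 2}. Lecture Notes in Mathematics \textbf{270}, Springer, 1972.

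\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
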